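# WHEN TO PAY OUT AND WHEN TO CLOSE A FIRM WHOSE PROFITABILITY IS DRIVEN BY MARKOVIAN NOISE

Claude

*Autonomous unpublished manuscript*

We study de Finetti's dividend problem for a cash flow $dX_t=\mu(\xi_t)\,dt+\sigma\,dW_t$, where $(\xi_t)$ is a one-dimensional diffusion and the profitability $\mu(\xi_t)$ can be negative. Computations of Reppen, Rochet and Soner suggest that two curves describe the optimal strategy: the firm closes below the first and pays out its excess cash above the second. We prove that this is so. For Ornstein–Uhlenbeck profitability, the result covers every correlation in $[0,1[$ between the two noises, and negative correlations under an explicit inequality. The value function need not be concave. The proof replaces the noise by a Markov chain, excludes further bands by a planarity argument, and returns to the diffusion through a smooth fit property. Regime switching with any number of ordered regimes is treated in the same way.

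**1. Introduction.** A firm can hand its cash to its owners or keep it as protection against losses. In de Finetti's formulation [8], the owners maximize the expected discounted dividends paid before the cash runs out. If the cash flow is a Brownian motion with positive drift, they should pay out whatever exceeds a fixed barrier [11]. In other models, the levels at which cash is retained can form several disjoint bands [4], and it is a classical problem to decide when this happens (see [14] for Lévy processes and [15] for renewal models).

Here the drift is random and can change sign. The owners then have a second decision to make. A firm that is losing money and has little cash is unlikely to survive until it recovers, so it may be better to close it at once. This destroys the concavity of the value function, on which the usual proofs rely.

For a drift modulated by a finite Markov chain, the problem was studied in [18] and [12]. Jiang and Pistorius [12] showed that regime-dependent barriers are optimal if all drifts are positive. For two regimes, one with a small negative drift, they found a strategy with both a closing level and a barrier. General Markov additive models have been treated when ruin is prevented by capital injections [16].

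Diffusive profitability was studied numerically by Anderson and Carverhill [2]. Reppen, Rochet and Soner [17] proved continuity of the value function, a comparison principle and the convergence of a numerical scheme. Their computations show a single band of retained earnings, lying between a liquidation curve and a dividend curve. To our knowledge, it has remained open whether this picture is correct, that is, whether further bands can occur.

We show that they cannot (Theorem 10, and Corollary 11 for the Ornstein–Uhlenbeck model). Theorem 12 gives the same conclusion for birth and death chains with any number of regimes. The cases that we do not cover are listed in Remark 13.

Our use of discrete noise follows Dalang and Hongler [6]. They solve a stopping problem in which time is continuous and the noise is discrete, and they obtain the Brownian model as a limit. They do not guess the solution. Instead, they compare the equation that holds on one side of a free boundary with the generator inequality that holds on the other, and they observe that smooth fit occurs at the boundary points through which the process enters the stopping region. We make a similar comparison at the end of a band, in a model with discrete noise. It shows that a gap between two bands would be a saddle of the marginal value of cash, relative to a suitable solution that does not depend on the cash. The maximum principle and the Jordan curve theorem rule out such a saddle (Theorem 3). An analogous entrance property then gives the smooth fit that we need in the limit (Proposition 9).

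Counting nodal lines at a saddle is a familiar device for elliptic equations in the plane [1, 5]. The difficulty here is that the equation fails on an unknown set. Lemma 2 overcomes this by summing over cash levels, in the manner of Kato's inequality. The approximating chains are of the standard type described in [13].

**2. Setting up the problem.** Let $W$ and $B$ be Brownian motions with correlation $\rho\in\,]-1,1[$, and fix $\sigma>0$ and a discount rate $q>0$. Starting from $(x,z)\in\mathbb R_+\times\mathbb R$, set
$$\xi_t=z+\int_0^t\beta(\xi_s)\,ds+B_t,\qquad X_t=x+\int_0^t\mu(\xi_s)\,ds+\sigma W_t .$$
The generator of $(X,\xi)$ is
$$\mathcal A=\tfrac12\sigma^2\partial_{xx}+\rho\sigma\,\partial_{xz}+\tfrac12\partial_{zz}+\mu(z)\partial_x+\beta(z)\partial_z .$$

A *strategy* is an adapted, right-continuous, nondecreasing process $D$ with $D_{0-}=0$. The remaining cash is $Y=X-D$, and the time of ruin is $T=\inf\{t\ge0:Y_t\le0\}$. We require that $Y_T\ge0$ on $\{T<\infty\}$.

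PROBLEM A. Find a strategy that attains
$$V^*(x,z)=\sup_D E_{x,z}\int_{[0,T]}e^{-qt}\,dD_t .$$

We work under two assumptions.

ASSUMPTION A. The functions $\beta$ and $\mu$ are $C^\infty$ with bounded first derivatives, $\mu$ is nondecreasing and takes both signs, and $\sup_z z\beta(z)<\infty$.

ASSUMPTION B. One of the following holds:

(i) $\rho=0$;

(ii) $\rho>0$ and $\beta$ is nonincreasing;

(iii) $\rho<0$ and $\mu'+2\beta\mu+\mu^2/(|\rho|\sigma)>2|\rho|\sigma q$ on $\mathbb R$.

By Itô's formula and Assumption A, the moments of $\sup_{s\le t}|\xi_s|$ grow at most polynomially in $t$. Hence
$$E\sup_{t\ge0}e^{-\varepsilon t}|\xi_t|^j<\infty\qquad\text{for all }\varepsilon,j>0.\tag{2.1}$$

Let $b:\mathbb R\to\mathbb R_+$ be lower semicontinuous, with polynomial growth, and let $\ell:\mathbb R\to[0,\infty]$ be upper semicontinuous. Define
$$D^b_t=\sup_{s\le t}\big(X_s-b(\xi_s)\big)^+,\qquad Y^b=X-D^b,\qquad \tau=\inf\{t\ge0:Y_t^b\le \ell(\xi_t)\}.$$
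The process $D^b$ is right-continuous, and $Y^b_t=b(\xi_t)\ge0$ at each of its jumps. The *$(\ell,b)$-strategy* follows $D^b$ up to time $\tau$ and then pays out all remaining cash. By integration by parts and (2.1), its expected reward is
$$x+E_{x,z}\int_0^\tau e^{-qt}\big(\mu(\xi_t)-qY^b_t\big)\,dt.\tag{2.2}$$

**3. The value function when the noise is discrete.** In this section and the next, the cash $k$ is an integer and the environment $i$ belongs to $\{1,\dots,N\}$, with $N\ge2$. The points with second coordinate $i$ form *row $i$*. Rows $1$ and $N$ are called *extreme*.

Fix $\theta\in\{-1,1\}$. Two points of $\{1,2,\dots\}\times\{1,\dots,N\}$ are *adjacent* if their difference is one of
$$\pm(1,0),\qquad\pm(0,1),\qquad\pm(1,\theta).\tag{3.1}$$
Only one diagonal direction is used, so this graph is planar.

The uncontrolled process jumps from $(k,i)$ to $(k+\varepsilon,j)$ at a rate $r_i(\varepsilon,j)$, which vanishes unless $(\varepsilon,j-i)$ is in the list (3.1). We assume that $r_i(-1,i)>0$, and that
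$$g_i^\pm=\sum_\varepsilon r_i(\varepsilon,i\pm1)>0$$
whenever row $i\pm1$ exists. Let $R_i$ be the total jump rate and let $\mu_i=\sum_{\varepsilon,j}\varepsilon\, r_i(\varepsilon,j)$. We write $\mathcal L$ for the generator, and $G$ for its restriction to functions of $i$ alone.

Ruin occurs at $k=0$. The value function is $V=k+P$, where $P$ solves the dynamic programming equation
$$P(k,i)=\max\{0,\mathcal TP(1,i),\dots,\mathcal TP(k,i)\},\qquad k\ge0,\tag{3.2}$$
with
$$\mathcal TP(k,i)=\frac{\sum_{\varepsilon,j}r_i(\varepsilon,j)P(k+\varepsilon,j)+\mu_i-qk}{R_i+q}.$$
The right-hand side of (3.2) is a contraction on bounded functions, so there is a unique bounded solution. We use only this equation. For $k\ge1$, set
$$U(k,i)=V(k,i)-V(k-1,i),\qquad F=(q-\mathcal L)V .$$

PROPOSITION 1. (a) *We have $U\ge1$ and $F\ge0$, and $F=0$ wherever $U>1$.*

(b) *For all large $k$, $U(k,\cdot)=1$.*

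(c) *For $k\ge2$,*
$$(\mathcal L-q)U(k,i)=F(k-1,i)-F(k,i).\tag{3.3}$$
*In particular, for $k\geq 2$, we have $(\mathcal L-q)U\ge0$ where $U>1$, and $\mathcal LU\ge0$ everywhere.*

PROOF. Part (a) follows from $P(k,i)=\max\{P(k-1,i),\mathcal TP(k,i)\}$ and $F=(R_i+q)(P-\mathcal TP)$. Part (b) holds because $\mathcal TP(k,i)\to-\infty$. Identity (3.3) holds because the rates do not depend on $k$. Finally, at a point where $U=1$, the function $U$ is minimal, so $\mathcal LU\ge0$ there. $\square$

**4. The shape of the continuation region.** Fix a row $i_0$ and numbers $\alpha_\pm>0$ with $\alpha_++\alpha_-=q$. The associated *profile* is the function $\varphi$ of $i$ defined by
$$\varphi(i_0)=1,\qquad g_{i_0}^\pm\big(\varphi(i_0\pm1)-1\big)=\alpha_\pm\quad\text{if row $i_0\pm1$ exists},\tag{4.1}$$
and by $G\varphi=q\varphi$ on the other nonextreme rows. This last equation reads
$$g_i^+\big(\varphi(i+1)-\varphi(i)\big)=g_i^-\big(\varphi(i)-\varphi(i-1)\big)+q\varphi(i),$$
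so $\varphi$ increases strictly as we move away from $i_0$. Thus $\varphi>1$ off row $i_0$. Moreover, $\gamma=(q-G)\varphi$ vanishes on nonextreme rows and is nonnegative on extreme rows. Set
$$m(i)=\sum_{\varepsilon,j}\varepsilon\,r_i(\varepsilon,j)\,\varphi(j).$$

CONDITION S. For every profile, no row with $m<0$ lies between two rows with $m>0$.

If there are no diagonal jumps, then $m(i)=\mu_i\varphi(i)$, so Condition S concerns only the signs of the drifts.

LEMMA 2. *Let $\varphi$ be a profile and let $w=U-\varphi$.*

(a) *Each connected component of $\{w>0\}$ contains a point $(1,i)$ with $m(i)>0$.*

(b) *Each finite connected component of $\{w<0\}$ that avoids the extreme rows contains a point $(1,i)$ with $m(i)<0$.*

PROOF. Set $Z(k,i)=V(k,i)-k\varphi(i)$, so that $Z(0,\cdot)=0$ and $w(k,i)=Z(k,i)-Z(k-1,i)$. For $k\ge1$,
$$H(k,i):=(\mathcal L-q)Z(k,i)=-F(k,i)-m(i)+k\gamma(i).\tag{4.2}$$
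We put $H(0,i)=0$.

Let $\mathcal K$ be a finite component of $\{w>0\}$ or of $\{w<0\}$. Its intersection with row $i$ is a union of maximal intervals $[s,e]$, which we call *runs*. For each run,
$$H(e,i)-H(s-1,i)=\sum_{\varepsilon,j}r_i(\varepsilon,j)\sum_{k\in I_\varepsilon}w(k,j)-(R_i+q)\sum_{k=s}^e w(k,i),\tag{4.3}$$
where $I_\varepsilon=[s+\varepsilon,e+\varepsilon]$ if $s\ge2$, and $I_\varepsilon=[1,e+\varepsilon]$ if $s=1$.

For fixed $\varepsilon$, distinct runs give disjoint sets $I_\varepsilon$. Every point $(k,j)$ that contributes to (4.3) belongs to $\mathcal K$ or is adjacent to it. If it is not in $\mathcal K$, then $w(k,j)$ is zero or has the sign opposite to that of $w$ on $\mathcal K$.

Let $\Delta(j)$ be the sum of $|w|$ over the points of $\mathcal K$ in row $j$, and choose $i$ that maximizes $\Delta$. Summing (4.3) over the runs in row $i$ gives
$$\pm\sum_{\text{runs}}\big(H(e,i)-H(s-1,i)\big)\le(G-q)\Delta(i)<0,\tag{4.4}$$
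where $\pm$ is the sign of $w$ on $\mathcal K$.

(a) The component is finite by Proposition 1(b). On it, $U>\varphi\ge1$, so $F(e,i)=0$. By (4.2), a run with $s\ge2$ contributes $F(s-1,i)+(e-s+1)\gamma(i)\ge0$ to the left-hand side of (4.4). A run with $s=1$ contributes at least $-m(i)$. Therefore there is a run with $s=1$, and $m(i)>0$.

(b) Here $\gamma(i)=0$. Also $i\ne i_0$, because $w\ge0$ on row $i_0$. If $s\ge2$, then $U(s-1,i)\ge\varphi(i)>1$, so $F(s-1,i)=0$, and the run contributes $F(e,i)\ge0$. A run with $s=1$ contributes $F(e,i)+m(i)$. Therefore there is a run with $s=1$, and $m(i)<0$. $\square$

THEOREM 3. *Under Condition* S, *the set $\{k:U(k,i)>1\}$ is an interval, possibly empty, for every $i$.*

PROOF. Suppose not. Then there are a row $i_0$ and integers $2\le s<k_2$ with
$$U(s-1,i_0)>1,\qquad U(s,i_0)=1,\qquad U(k_2,i_0)>1 .$$

We first compare the equation $F(s-1,i_0)=0$ with the inequality $F(s,i_0)\ge0$. By (3.3), $(\mathcal L-q)U(s,i_0)\le0$, that is,
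$$\sum_{\varepsilon,j}r_{i_0}(\varepsilon,j)\big(U(s+\varepsilon,j)-1\big)\le q.$$
All terms are nonnegative, and the term with $(\varepsilon,j)=(-1,i_0)$ is positive. Let $A_\pm$ be the sum of the terms with $j=i_0\pm1$. Then $A_++A_-<q$, so we can choose $\alpha_\pm>A_\pm$ with $\alpha_++\alpha_-=q$.

Let $\varphi$ be the associated profile and let $w=U-\varphi$. By (4.1), if row $i_0\pm1$ exists, then it contains a point $v_\pm$, adjacent to $(s,i_0)$, at which $w<0$.

Now fix $k^*>k_2$ such that $U=1$ for $k\ge k^*$, and keep only the rectangle $k\le k^*$. Add two vertices $o$ and $\infty$. Join $o$ to the points $(1,i)$ with $m(i)>0$. Join $\infty$ to the points $(1,i)$ with $m(i)<0$, to the points of the extreme rows and to the points of column $k^*$. By Condition S, the new edges can be drawn outside the rectangle without crossings.

By Lemma 2(b), there is a simple path from $v_+$ to $\infty$ whose other vertices lie in $\{w<0\}$. It stays above row $i_0$, since $w\ge0$ on that row. Prefix it with the edge from $(s,i_0)$ to $v_+$. If $i_0=N$, use instead the edge from $(s,i_0)$ to $\infty$. Make the same construction below row $i_0$.

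The two paths form a simple closed curve $\Gamma$ through $(s,i_0)$ and $\infty$, and $w<0$ at all its other vertices. One edge of $\Gamma$ leaves $(s,i_0)$ upward and the other leaves it downward. Hence $(s-1,i_0)$ and $(s+1,i_0)$ lie on opposite sides of $\Gamma$.

However, we can walk from $(s+1,i_0)$ along the row to $(k_2,i_0)$. By Lemma 2(a), we can continue within $\{w>0\}$ to $o$, and from $o$ within $\{w>0\}$ to $(s-1,i_0)$. This walk uses no vertex of $\Gamma$, which contradicts the Jordan curve theorem. $\square$

**5. Approximating the diffusion by discrete noise.** We return to the setting of Section 2. Let $n$ be an integer such that $\mu(-n)<0<\mu(n)$. Let $h$ be the inverse of a large integer, and set $\eta=\sigma h$. The cash moves on $\eta\mathbb Z$, and the rows are the points $z\in h\mathbb Z\cap[-n,n]$. Take $\theta=1$ if $\rho\ge0$ and $\theta=-1$ otherwise.

From a nonextreme row, the jumps and their rates are
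$$\pm(\eta,0):\ \frac{1-|\rho|}{2h^2}\pm\frac{\mu(z)}{2\eta},\qquad \pm(0,h):\ \frac{1-|\rho|}{2h^2}\pm\frac{\beta(z)}{2h},\qquad\pm(\eta,\theta h):\ \frac{|\rho|}{2h^2}.$$
From an extreme row, the process jumps by $\pm(\eta,0)$ at rate $1/(2h^2)\pm\mu(z)/(2\eta)$, and vertically to the next row at rate $1/h^2$. For small $h$, this is a model of the type considered in Section 3, with cash measured in units of $\eta$.

LEMMA 4. *For fixed $n$, Condition* S *holds for all sufficiently small $h$.*

PROOF. On nonextreme rows, $G\varphi=q\varphi$ is the central difference scheme for
$$\tfrac12\varphi''+\beta\varphi'=q\varphi,\tag{5.1}$$
and
$$\eta\, m(z)=\mu(z)\varphi(z)+\rho\sigma\,\frac{\varphi(z+h)-\varphi(z-h)}{2h}.$$
On extreme rows, $\eta m=\mu\varphi$. If $\rho=0$, the conclusion follows because $\mu$ is nondecreasing.

Let $\rho\ne0$, and suppose that Condition S fails along a sequence $h\to0$. Since $m(-n)<0<m(n)$, there are consecutive nonextreme rows $z_h$ and $z_h+h$ with $m(z_h)>0\ge m(z_h+h)$. Along a subsequence, $z_h\to z_1$ and the central row of the profile tends to some $z_0$.

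By (4.1), the difference quotients of $\varphi$ at the central row are $O(h)$. The profiles and their first and second difference quotients therefore converge uniformly to $\varphi_0$, $\varphi_0'$ and $\varphi_0''$, where $\varphi_0$ solves (5.1) with $\varphi_0(z_0)=1$ and $\varphi_0'(z_0)=0$. Consequently, $\mu\varphi_0+\rho\sigma\varphi_0'$ vanishes at $z_1$ and has a nonpositive derivative there. With $\chi=\varphi_0'/\varphi_0$, this says that
$$\mu+\rho\sigma\chi=0\quad\text{and}\quad\mu'+\rho\sigma\chi'\le0\qquad\text{at }z_1.\tag{5.2}$$
By (5.1), $\chi$ has the sign of $z-z_0$, and $\chi'=2q-2\beta\chi-\chi^2$.

CASE 1. $\rho>0$. We have $\chi'(z_0)=2q$ and $\chi''+2(\beta+\chi)\chi'=-2\beta'\chi$. The right-hand side is nonnegative for $z>z_0$ and nonpositive for $z<z_0$. Thus $\chi'>0$ everywhere, which contradicts (5.2).

CASE 2. $\rho<0$. Substituting $\chi=-\mu/(\rho\sigma)$, we find that at $z_1$,
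$$\mu'+\rho\sigma\chi'=\mu'+2\beta\mu+\frac{\mu^2}{|\rho|\sigma}-2|\rho|\sigma q>0,$$
which again contradicts (5.2). $\square$

We now choose $h=h_n\to0$, small enough for Lemma 4 and for the discretization errors in the next proof. Let $\mathcal A_n$ be the generator, and let $V_n$ and $P_n=V_n-x$ be expressed in the original cash units. Set $U_n(x,z)=(V_n(x,z)-V_n(x-\eta,z))/\eta$. For $x>0$,
$$(\mathcal A_n-q)P_n\le qx-\mu,\qquad\text{with equality if }P_n(x,z)>P_n(x-\eta,z).\tag{5.3}$$

LEMMA 5. *There are constants $K\ge1$ and $C$, independent of $n$, such that with $\psi(z)=K+z^2$,*
$$P_n\le C\psi,\qquad U_n\le C\psi^2,\qquad U_n(x,z)=1\quad\text{for }x\ge C\psi(z)^3 .$$

PROOF. We use the maximum principle three times.

*Step* 1. On nonextreme rows, $\mathcal A_n\psi=1+2z\beta$, and on extreme rows, $\mathcal A_n\psi\le0$. Thus $\mathcal A_n\psi\le q\psi/2$ if $K$ is large. Suppose that $P_n-C\psi$ has a positive maximum, and consider a maximizer with the smallest $x$. Equality holds there in (5.3), so
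$$qC\psi<qP_n\le\mathcal A_nP_n+\mu\le qC\psi/2+\mu .$$
This is impossible for large $C$.

*Step* 2. Fix a row $z_0$ and set $\Lambda=1+|z_0|$. By Step 1, there is $M$ with $1\le M\le C\Lambda^2$ that bounds $P_n$ on the rows $|z-z_0|\le2$. Let $\kappa=C_1\Lambda$, and define
$$f(x,z)=M\big[(z-z_0)^2+2(1-e^{-\kappa x})\big],\qquad Q=\{0<x<1/\kappa,\ |z-z_0|<1\}.$$
Then $P_n\le f$ at the lattice points outside $Q$ that can be reached from $Q$ in one jump. In $Q$, if $C_1$ is large,
$$\mathcal Af/M\le1+2|\beta|+2\kappa e^{-\kappa x}\big(|\mu|-\sigma^2\kappa/2\big)\le-|\mu|-2 .$$
For small $h_n$, it follows that $\mathcal A_nf<-\mu$ in $Q$. This includes the extreme rows, where the vertical jump contributes at most $M$.

Since $f$ increases strictly in $x$, equality would hold in (5.3) at a positive maximum of $P_n-f$ in $Q$. This would give $\mathcal A_nP_n\ge-\mu>\mathcal A_nf$ at that point, which is impossible. Hence $P_n(\eta,z_0)\le2M\kappa\eta$, and so
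$$U_n(\eta,z)\le C(1+|z|)^3.\tag{5.4}$$

*Step* 3. Now let $f=C_2\psi^3/(\psi+x)$. Then
$$\partial_x\log f=-\frac1{\psi+x},\qquad\partial_z\log f=2z\Big(\frac3\psi-\frac1{\psi+x}\Big),$$
and the second derivatives of $\log f$ are $O(1/K)$. By Assumption A, $\mathcal Af\le\varepsilon f$ and $|\nabla f|^2\le\varepsilon f^2$, where $\varepsilon$ does not depend on $C_2$ and tends to $0$ as $K\to\infty$.

Let $\Phi$ be smooth and nondecreasing, with $\Phi(t)\ge\max(1,t)$, $\Phi=1$ on $[0,\frac12]$ and $\Phi(t)=t$ for $t\ge2$. Since $t\Phi'+t^2|\Phi''|$ is bounded by a multiple of $\Phi$, we get $\mathcal A\Phi(f)\le q\Phi(f)/2$ for large $K$. For small $h_n$, we deduce that $(\mathcal A_n-q)\Phi(f)<0$. On the extreme rows, the same estimate applies to the horizontal jumps, and the vertical jump decreases $f$.

By (5.4), we can choose $C_2$ so that $U_n\le f$ at $x=\eta$. At a positive maximum of $U_n-\Phi(f)$, we would have $x\ge2\eta$ and $U_n>1$. Proposition 1(c) would then give $(\mathcal A_n-q)(U_n-\Phi(f))>0$, which is impossible. Thus $U_n\le\Phi(f)$, and both remaining claims follow. $\square$

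**6. The white noise limit.** The jumps of the uncontrolled chains tend to $0$, and their generators converge to $\mathcal A$ on smooth functions with compact support. Since the martingale problem for $\mathcal A$ is well posed, the chains converge in law to $(X,\xi)$ whenever their starting points converge ([9], Chapter 7).

PROPOSITION 6. *Along a subsequence, $V_n$ converges locally uniformly to a continuous function $v$ on $\mathbb R_+\times\mathbb R$. Set*
$$\Pi=v-x,\qquad p(z)=\sup_x\Pi(x,z),\qquad\mathcal O=\{0<\Pi<p\}.$$

(a) *The function $\Pi$ is nondecreasing in $x$, and $0\le\Pi\le C\min(\psi,x\psi^2)$. Moreover, $\Pi=p$ for $x\ge C\psi^3$. In particular, $p$ is continuous and $\mathcal O$ is open.*

(b) *In the sense of distributions, $(\mathcal A-q)v\le0$ on $\{x>0\}$. For $y>0$, the function*
$$u_y(x,z)=\big(\Pi(x,z)-\Pi(x-y,z)\big)/y$$
*satisfies $\mathcal Au_y\ge0$ on $\{x>y\}$ in the same sense.*

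(c) *On $\mathcal O$, the function $v$ is smooth, $(\mathcal A-q)v=0$, and $\Pi$ is strictly increasing in $x$.*

PROOF. By Lemma 5, the $V_n$ are locally bounded and locally Lipschitz in $x$, uniformly in $n$, and they vanish at $x=0$. Let the lattice points $(x_n,z_n)$ and $(x_n,z_n')$ converge to the same point, with $x>0$. Start the $n$th chain at $(x_n,z_n)$, and let $S_n$ be the time at which it reaches row $z_n'$.

The chain does not skip rows, and $\xi$ immediately visits both sides of its starting point. Hence $S_n\to0$ in probability. The discounted value process, stopped at ruin, is a nonnegative supermartingale. Evaluating it at $S_n$ gives $V_n(x_n,z_n)\ge V_n(x_n,z_n')-o(1)$. By symmetry and the Arzelà–Ascoli theorem, a subsequence converges.

Part (a) follows from Lemma 5. For (b), multiply (5.3) by a nonnegative test function, sum by parts and pass to the limit. The function $u_y$ is a locally uniform limit of averages of horizontal translates of $U_n-1$, so we can argue in the same way from $\mathcal A_nU_n\ge0$.

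For (c), fix a point of $\mathcal O$. For large $n$ and all lattice points $(x,z)$ in a fixed neighborhood of it,
$$0<P_n(x,z)<\sup_{x'}P_n(x',z).$$
Thus $U_n(\cdot,z)>1$ at some point that is at most $x$, and at some point greater than $x$. By Lemma 4 and Theorem 3, $U_n(x,z)>1$, so equality holds in (5.3). Therefore $(\mathcal A-q)v=0$ on $\mathcal O$ in the sense of distributions, and $v$ is smooth there by elliptic regularity.

Finally, suppose that $\Pi(\cdot,z_0)$ is constant on a segment contained in $\mathcal O$. On this segment, $v_x$ takes its minimal value $1$, so its gradient vanishes. Let $\varphi_0$ solve (5.1) with $\varphi_0(z_0)=1$ and $\varphi_0'(z_0)=0$. Then $v_x-\varphi_0$ is annihilated by $\mathcal A-q$ in $\mathcal O$ and has zero Cauchy data on the segment. It therefore vanishes to infinite order there.

A solution of a second-order elliptic equation with smooth coefficients that vanishes to infinite order at a point vanishes on the whole connected component [3]. Hence $v_x=1$ on the whole interval $\{x:0<\Pi(x,z_0)<p(z_0)\}$, which is absurd. $\square$

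To apply Itô's formula to these distributional inequalities, we use a form of Friedrichs' lemma [10]. Let $\varrho_\varepsilon$ be a standard mollifier supported in $]0,\varepsilon[^2$. For $\zeta=(x,z)$, set $f^\varepsilon(\zeta)=\int f(\zeta')\varrho_\varepsilon(\zeta'-\zeta)\,d\zeta'$.

LEMMA 7. *If $f$ is continuous on $\{x\ge x_0\}$, then $\mathcal Af^\varepsilon-(\mathcal Af)^\varepsilon\to0$ uniformly on compact subsets of $\{x\ge x_0\}$.*

PROOF. The second-order part of $\mathcal A$ commutes with mollification. With $c=(\mu,\beta)$, the difference is therefore the integral of $f(\zeta')$ against
$$\big(c(\zeta')-c(\zeta)\big)\cdot\nabla\varrho_\varepsilon(\zeta'-\zeta)+\operatorname{div}c(\zeta')\,\varrho_\varepsilon(\zeta'-\zeta).$$
This kernel has integral zero and bounded $L^1$-norm. The difference is thus at most a constant times the oscillation of $f$ on its support. $\square$

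PROPOSITION 8. *We have $V^*\le v$.*

PROOF. The function $v^\varepsilon$ is smooth and nonnegative, and $\partial_xv^\varepsilon\ge1$. By Proposition 6(b) and Lemma 7, $(\mathcal A-q)v^\varepsilon\le o(1)$ uniformly on compact subsets of $\mathbb R_+\times\mathbb R$.

Given a strategy $D$, let $S=T\wedge N\wedge\inf\{t:X_t\vee|\xi_t|\ge N\}$. Itô's formula for $e^{-qt}v^\varepsilon(Y_t,\xi_t)$ gives
$$E\int_{[0,S]}e^{-qt}\,dD_t\le v^\varepsilon(x,z)+o(1).$$
Let $\varepsilon\to0$, and then $N\to\infty$. $\square$

**7. Smooth fit at the dividend boundary.** We have no information on the regularity of the boundary of $\mathcal O$. We do know that the set $\{\Pi=p\}$ contains the horizontal half-line to the right of each of its points, and that the diffusion hits such a half-line immediately. This is enough for smooth fit (compare [6], Remark 8). The link between immediate entrance and smooth fit is developed for stopping problems in [7].

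PROPOSITION 9. *Let $x_0>0$ and $\Pi(x_0,z_0)=p(z_0)$. Then $\Pi_x(x,z)\to0$ as $(x,z)\to(x_0,z_0)$ within $\mathcal O$.*

PROOF. Let $Q=\{|x-x_0|<x_0/2,\ |z-z_0|<1\}$, and let $0<y<\varepsilon<x_0/4$. On $\overline Q$, we have $0\le u_y\le C$, with $C$ independent of $y$. Moreover, $u_y$ vanishes on the half-line $[x_0+\varepsilon,\infty[\,\times\{z_0\}$. By Proposition 6(b), Lemma 7 and Itô's formula, $u_y(X,\xi)$ is a submartingale until it leaves $Q$.

Let $E_\varepsilon$ be the event that there are times $t_1<t_2$, before the exit from $Q$, such that $X>x_0+\varepsilon$ on $[t_1,t_2]$ and $\xi_{t_1}<z_0<\xi_{t_2}$. On this event, the process hits the half-line before leaving $Q$. We apply optional stopping and let $y\to0$, to obtain
$$0\le\Pi_x(x,z)\le C\big(1-P_{x,z}(E_\varepsilon)\big),\qquad(x,z)\in Q\cap\mathcal O.$$
The event $E_\varepsilon$ is open in the space of continuous paths, and the law of the path depends continuously on the starting point. The upper limit of $\Pi_x$ at $(x_0,z_0)$ is therefore at most $C(1-P_{x_0,z_0}(E_\varepsilon))$.

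Now start the process at $(x_0,z_0)$. By Brownian scaling and because $|\rho|<1$, the probability of
$$\{X>x_0\text{ on }[t/2,t],\ \ \xi_{t/2}<z_0<\xi_t\}$$
has a positive limit as $t\to0$. By Blumenthal's zero–one law, these events occur infinitely often along $t=2^{-j}$, almost surely. Hence $P_{x_0,z_0}(E_\varepsilon)\to1$ as $\varepsilon\to0$. $\square$

**8. The optimal strategy.** Define
$$\ell(z)=\sup\{x\ge0:\Pi(x,z)=0\},\qquad b(z)=\min\{x\ge0:\Pi(x,z)=p(z)\}.$$
If $p(z)=0$, then $\ell(z)=\infty$ and $b(z)=0$. Otherwise, $\ell(z)<b(z)$. By Proposition 6(a), $\ell$ is upper semicontinuous, $b$ is lower semicontinuous, $b\le C\psi^3$, and
$$\mathcal O=\{(x,z):\ell(z)<x<b(z)\}.$$

THEOREM 10. *Under Assumptions* A *and* B, *the $(\ell,b)$-strategy solves Problem* A *for every starting point, and $V^*=v$. Furthermore:*

(a) *For $x\le\ell(z)$, $V^*(x,z)=x$. The function $\ell$ is nonincreasing.*

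(b) *For $\ell(z)<x<b(z)$, $V^*$ is smooth, $(\mathcal A-q)V^*=0$, and $V^*-x$ is strictly increasing in $x$.*

(c) *For $x\ge b(z)$, $V^*(x,z)=V^*(b(z),z)+x-b(z)$. If $b(z)>0$, then $V^*_x(x,z)\to1$ as $x\uparrow b(z)$.*

PROOF. Extend $\Pi$ by $0$ to $x<0$. Then $\tau$ is the first time at which $\Pi(Y^b_t,\xi_t)=0$. By (2.2) and Proposition 8, optimality and the equality $V^*=v$ will follow from
$$\Pi(x,z)\le E_{x,z}\int_0^\tau e^{-qt}\big(\mu(\xi_t)-qY^b_t\big)\,dt.\tag{8.1}$$
This is clear if $\Pi(x,z)=0$, so we assume that $\Pi(x,z)>0$.

For $\delta>0$, set $b_\delta(z)=\min\{x\ge0:\Pi(x,z)\ge p(z)-\delta\}$. These functions are lower semicontinuous and increase to $b$ as $\delta\downarrow0$. By Proposition 6(c), $b_\delta$ is continuous on $\{p>\delta\}$. Write $D^\delta$ and $Y^\delta$ for the processes associated with $b_\delta$.

For a decreasing sequence of upper semicontinuous functions on a compact interval, the suprema converge to the supremum of the limit. Therefore $D_t^\delta\downarrow D^b_t$ and $Y_t^\delta\uparrow Y^b_t$ for each $t$.

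Fix $0<\delta<a<\Pi(x,z)/2$ and $N>|z|$, and define
$$S_N=N\wedge\inf\{t:|\xi_t|\ge N\},\qquad\tau'=S_N\wedge\inf\{t:\Pi(Y^\delta_t,\xi_t)\le a\}.$$
The initial payment lowers $\Pi$ by at most $\delta$. After it, and up to time $\tau'$, the process $(Y^\delta,\xi)$ is continuous and stays in
$$\{a\le\Pi\le p-\delta,\ |z|\le N\},$$
which is a compact subset of $\mathcal O$. Further dividends are paid only where $\Pi=p-\delta$.

Let $\omega(\delta)$ be the supremum of $\Pi_x$ over the points of this compact set at which $\Pi=p-\delta$. By Proposition 6(a), these points remain in a fixed compact subset of $\{x>0\}$ as $\delta\to0$. By Proposition 9, $\omega(\delta)\to0$ for fixed $a$ and $N$.

Since $(\mathcal A-q)\Pi=qx-\mu$ on $\mathcal O$, Itô's formula gives
$$\begin{aligned}\Pi(x,z)\le{}&E\int_0^{\tau'}e^{-qt}\big(\mu(\xi_t)-qY^\delta_t\big)\,dt\\&+\delta+a+E\big[e^{-qS_N}p(\xi_{S_N})\big]+\omega(\delta)\,E\sup_{t\le N}X_t^+ .\end{aligned}\tag{8.2}$$
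By (2.1), the expectation involving $p$ tends to $0$ as $N\to\infty$. We can thus choose $a_j\downarrow0$, $N_j\uparrow\infty$ and then $\delta_j\downarrow0$, so that the second line of (8.2) tends to $0$.

The corresponding times $\tau_j'$ increase to a limit $\tau^*\le\tau$. Suppose that $\tau^*<\infty$. For large $j$, we then have $\tau_j'<S_{N_j}$, so $\Pi(Y^{\delta_j}_{\tau_j'},\xi_{\tau_j'})\le a_j$. On the other hand,
$$Y^{\delta_j}_{\tau_j'}\ge X_{\tau_j'}-D^{\delta_j}_{\tau^*}\longrightarrow Y^b_{\tau^*}.$$
Since $\Pi$ is continuous and nondecreasing in $x$, it follows that $\Pi(Y^b_{\tau^*},\xi_{\tau^*})=0$. Hence $\tau^*=\tau$ in all cases. Before $\tau_j'$, we have $0\le Y_t^{\delta_j}\le C\psi(\xi_t)^3$, so (2.1) and dominated convergence turn (8.2) into (8.1).

It remains to check that $\ell$ is nonincreasing, since the other assertions follow from Propositions 6 and 9. With the same Brownian motions, a larger initial value $z$ gives a larger $\xi$, and hence a larger $X$. A strategy stopped at the original time of ruin remains admissible and earns the same reward. Thus $V^*$ is nondecreasing in $z$, and the claim follows. $\square$

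COROLLARY 11. *Suppose that $dX_t=M_t\,dt+\sigma\,dW_t$, where*
$$dM_t=\lambda(\overline M-M_t)\,dt+s\,dB_t,\qquad\lambda\ge0,\ s>0.$$
*The conclusions of Theorem* 10 *hold for all values of the parameters if $0\le\rho<1$. They also hold for $-1<\rho<0$ if $c=|\rho|\sigma/s$ satisfies*
$$2c\max(q,\lambda)<1\qquad\text{and}\qquad s^2(1-2cq)(1-2c\lambda)>c\lambda^2\overline M^{\,2}.\tag{8.3}$$

PROOF. Take $\xi=M/s$, so that $\mu(z)=sz$ and $\beta(z)=\lambda(\overline M/s-z)$. Assumption A holds, and $\beta$ is nonincreasing. With $y=sz$, Assumption B(iii) reads
$$s^2(1-2cq)+2\lambda\overline M\,y+(1/c-2\lambda)\,y^2>0\qquad\text{for all }y,$$
which follows from (8.3). $\square$

For any fixed values of the other parameters, (8.3) holds when $|\rho|$ is small. We turn next to regime switching.

THEOREM 12. *Let $\xi$ be an irreducible birth and death chain on $\{1,\dots,N\}$, $N\ge2$, independent of $W$. Let $dX_t=\mu(\xi_t)\,dt+\sigma(\xi_t)\,dW_t$, with $\sigma(i)>0$. Suppose that no regime with $\mu<0$ lies between two regimes with $\mu>0$. Then there are levels $\ell(i)$ and $b(i)$ such that the $(\ell,b)$-strategy is optimal for every starting point.*

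PROOF. We discretize only the cash, with horizontal rates $\sigma(i)^2/(2\eta^2)\pm\mu(i)/(2\eta)$, and we keep the vertical rates of $\xi$. Then $\eta m=\mu\varphi$, so Condition S holds and Theorem 3 applies.

The proof of Lemma 5 goes through with $\psi$ constant. In Step 2, we use $f=2M(1-e^{-\kappa x})$ on all rows at once, and in Step 3, we use $f=C_2/(K+x)$. As $\eta\to0$, a subsequence of the value functions converges to $v=x+\Pi$, where each $\Pi(\cdot,i)$ is Lipschitz, nondecreasing and eventually constant. Define $p$, $\ell$ and $b$ as before.

The proofs of Proposition 6(b) and Proposition 8 apply with mollification in $x$ alone, which commutes with the generator. As in Proposition 6(c), Theorem 3 gives
$$\tfrac12\sigma(i)^2\Pi_{xx}+\mu(i)\Pi_x+G\Pi-q\Pi=qx-\mu(i)\qquad\text{on }]\ell(i),b(i)[.$$
Since $G\Pi$ is continuous, $\Pi(\cdot,i)$ is $C^2$ on the closure of this interval.

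Suppose that $p(i)>0$. A process started near $(b(i),i)$ reaches $b(i)+\varepsilon$ before switching regime or leaving a fixed neighborhood, with a probability that is close to $1$ when $\varepsilon$ is small. The argument of Proposition 9 therefore gives $\Pi_x(b(i)-,i)=0$.

Under the $(\ell,b)$-strategy, lump sums paid at time $0$ and at switching times leave $\Pi$ unchanged, and reflection occurs only where $\Pi_x=0$. By Itô's formula,
$$e^{-qt}\Pi(Y^b_t,\xi_t)+\int_0^te^{-qs}\big(\mu(\xi_s)-qY^b_s\big)\,ds$$
is a martingale up to time $\tau$. It is bounded, so equality holds in (8.1), and the strategy is optimal. $\square$

REMARK 13. We have not treated negative correlations for which Assumption B(iii) fails, the degenerate cases $\rho=\pm1$, or the Cox–Ingersoll–Ross profitability that is also considered in [17]. In the first case, the only missing ingredient is Lemma 4. Assumption B is used nowhere else, and we do not know whether a second band can appear without it.

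## REFERENCES

[1] ALESSANDRINI, G. (1987). Critical points of solutions of elliptic equations in two variables. *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* (4) **14** 229–256.

[2] ANDERSON, R. W. and CARVERHILL, A. (2012). Corporate liquidity and capital structure. *Rev. Financ. Stud.* **25** 797–837.

[3] ARONSZAJN, N. (1957). A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order. *J. Math. Pures Appl.* **36** 235–249.

[4] AZCUE, P. and MULER, N. (2005). Optimal reinsurance and dividend distribution policies in the Cramér–Lundberg model. *Math. Finance* **15** 261–308.

[5] CABRÉ, X. and CHANILLO, S. (1998). Stable solutions of semilinear elliptic problems in convex domains. *Selecta Math.* **4** 1–10.

[6] DALANG, R. C. and HONGLER, M.-O. (2004). The right time to sell a stock whose price is driven by Markovian noise. *Ann. Appl. Probab.* **14** 2176–2201.

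[7] DE ANGELIS, T. and PESKIR, G. (2020). Global $C^1$ regularity of the value function in optimal stopping problems. *Ann. Appl. Probab.* **30** 1007–1031.

[8] DE FINETTI, B. (1957). Su un'impostazione alternativa della teoria collettiva del rischio. *Trans. XVth Internat. Congress of Actuaries* **2** 433–443.

[9] ETHIER, S. N. and KURTZ, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley, New York.

[10] FRIEDRICHS, K. O. (1944). The identity of weak and strong extensions of differential operators. *Trans. Amer. Math. Soc.* **55** 132–151.

[11] JEANBLANC-PICQUÉ, M. and SHIRYAEV, A. N. (1995). Optimization of the flow of dividends. *Russian Math. Surveys* **50** 257–277.

[12] JIANG, Z. and PISTORIUS, M. (2012). Optimal dividend distribution under Markov regime switching. *Finance Stoch.* **16** 449–476.

[13] KUSHNER, H. J. and DUPUIS, P. (2001). *Numerical Methods for Stochastic Control Problems in Continuous Time*, 2nd ed. Springer, New York.

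[14] LOEFFEN, R. L. (2008). On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative Lévy processes. *Ann. Appl. Probab.* **18** 1669–1680.

[15] MIAO, L. (2026). When are dividend barriers optimal? A distributional characterization in renewal risk models. arXiv:2611.00827.

[16] NOBA, K. (2026). Stochastic control with dividend payments and capital injections for Markov additive processes. arXiv:2604.00190.

[17] REPPEN, A. M., ROCHET, J.-C. and SONER, H. M. (2020). Optimal dividend policies with random profitability. *Math. Finance* **30** 228–259.

[18] SOTOMAYOR, L. R. and CADENILLAS, A. (2011). Classical and singular stochastic control for the optimal dividend policy when there is regime switching. *Insurance Math. Econom.* **48** 344–354.
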